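# Geometry of Bounded Context-Free Languages: Inherent Ambiguity Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language contained in $a_1^*\cdots a_n^*$ is described by its set of exponent vectors. In the 1960s Ginsburg, Spanier and Ullian characterized the context-free and the unambiguous languages of this form through decompositions of that set into linear sets. Their criteria came without decision procedures. We study both criteria geometrically, by passing from linear sets to their cones of directions. We show that inherent ambiguity of bounded context-free languages is undecidable, already for $n=30$. As a second application, we reduce Hilbert's tenth problem over $\mathbb Q$ to Ginsburg's problem of deciding whether a semilinear set describes a context-free language.

## 1 Introduction

A context-free language is *unambiguous* if some unambiguous grammar generates it, and *inherently ambiguous* otherwise. Parikh gave the first inherently ambiguous language [14], and Ginsburg and Ullian proved that the property is undecidable for arbitrary context-free languages [6].

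Parikh's example is *bounded*, i.e., contained in $w_1^*\cdots w_n^*$ for some words $w_i$. Many undecidable questions about grammars become decidable for bounded languages, because their sets of exponent vectors are semilinear. Examples are equivalence [4] and ambiguity of a given grammar [6]. Further, a bounded language is context-free iff its exponent set is a finite union of linear sets with *stratified* periods [3, 5]. It is unambiguous iff the union can be chosen disjoint, with linearly independent periods [6].

Both criteria date from 1966. They quantify over all representations of a semilinear set, and to our knowledge the decidability of each has been open since. For ambiguity, later work gives sufficient conditions based on generating series, in general [2] and for bounded languages [9, 12]. For context-freeness, the question is known as Ginsburg's problem [3]. Ibarra and Seki found equivalent formulations [8], and Leroux, Penelle and Sutre decided the case of the integer points of a polyhedron [11]. We settle the question for ambiguity:

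**Theorem 1.1.** *It is undecidable whether a given context-free grammar with language contained in $a_1^*\cdots a_{30}^*$ generates an inherently ambiguous language. More precisely, the existence of an equivalent unambiguous grammar is $\Sigma^0_1$-complete.*

Our approach is related to an idea from the work of Guttenberg, Raskin and Esparza on vector addition systems [7], which builds on Leroux [10]. They partition $\mathbb N^n$ into linear sets given by a cone and a lattice, and read the relevant properties off the cones of directions alone. In their appendix they also use the idea negatively: a partition into linear sets induces a tiling by cones, and this lets them rule out certain partitions. We need none of their theorems, but we also pass to cones of directions. This turns unambiguity into a tiling problem, for which we make two observations.

Firstly, tilings propagate information. An open quadrilateral can be tiled after removing one of its diagonals, but not after removing both. If two quadrilaterals in different planes share a diagonal, one of them has to give it up. So removing a diagonal at one end of a chain of quadrilaterals forces a choice at the other end.

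Secondly, a chain can return to its initial shape with one slope doubled or halved. Finitely many cones can therefore contain a chain for every step of a counter machine.

The same translation turns context-freeness into a covering problem, and yields:

**Theorem 1.2.** *Given a polynomial with integer coefficients, one can compute a semilinear set $X\subseteq\mathbb N^n$ such that $\{a_1^{x_1}\cdots a_n^{x_n}\mid x\in X\}$ is context-free iff the polynomial has a rational zero.*

This is a reduction, and does not by itself settle Ginsburg's problem. It shows that an algorithm for that problem would solve Hilbert's tenth problem over $\mathbb Q$.

Section 2 fixes notation. Section 3 relates languages to tilings, and Section 4 introduces flips, the building blocks of the reduction. Sections 5 and 6 prove the two theorems. Two routine verifications are in the appendix.

## 2 Preliminaries

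All vectors and intervals are rational. A vector is *positive* if all its coordinates are greater than $0$. Its *support* is the set of its non-zero coordinates. In a product $X\times Y$, the coordinates of $X$ come first.

### 2.1 Bounded languages

For $X\subseteq\mathbb Q_{\ge0}^n$ and distinct letters $a_1,\dots,a_n$, let
$$\mathrm{Lang}(X):=\{a_1^{x_1}\cdots a_n^{x_n}\mid x\in X\cap\mathbb N^n\}.$$
A *linear set* is a set $b+P^*$, where $b\in\mathbb N^n$, the set $P\subseteq\mathbb N^n\setminus\{0\}$ of *periods* is finite, and $P^*$ is the set of finite sums of periods. A *semilinear set* is a finite union of linear sets. These are effectively the sets definable in Presburger arithmetic [5].

Pairs $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$ are said to *cross*. A finite set $P\subseteq\mathbb Q_{\geq 0}^n\setminus\{0\}$ is *stratified* if all its supports have size at most two and no two of them cross.

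**Theorem 2.1** ([3, 5, 6]). *Let $X\subseteq \mathbb N^n$.*

1. *$\mathrm{Lang}(X)$ is context-free iff $X$ is a finite union of linear sets, each with a stratified set of periods. A grammar can be computed from such a union.*
2. *$\mathrm{Lang}(X)$ is unambiguous iff $X$ is a finite disjoint union of linear sets, each with a stratified and linearly independent set of periods.*

### 2.2 Cones

Let $P\subseteq\mathbb Q_{\ge0}^n\setminus\{0\}$ be finite. We write $\mathrm{cone}(P)$ for the set of non-negative combinations of $P$, and $\langle P\rangle$ for the set of combinations with all coefficients positive. Then $\langle P\rangle$ is the relative interior of $\mathrm{cone}(P)$. We call the elements of $P$ the *generators* of both sets. We use four standard facts about polyhedra (see [1, 15]).

- **(C1)** If $\langle P\rangle\cap\langle P'\rangle$ is non-empty, it is the relative interior of $\mathrm{cone}(P)\cap\mathrm{cone}(P')$.
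- **(C2)** For a linear form $h$, the cone $\mathrm{cone}(P)\cap\ker h$ is generated by $P\cap\ker h$ and the vectors $h(p)p'-h(p')p$ with $p,p'\in P$ and $h(p)>0>h(p')$.
- **(C3)** By triangulation, $\langle P\rangle$ is effectively a finite disjoint union of sets $\langle P'\rangle$ with $P'\subseteq P$ linearly independent.
- **(C4)** Given finitely many vector spaces, none containing $\langle P\rangle$, the points of $\langle P\rangle$ outside all of them are dense in $\langle P\rangle$.

### 2.3 Counter machines

A *machine* has two counters and finitely many states, including distinct states $q_0,q_{\rm acc},q_{\rm rej}$. The states $q_{\rm acc}$ and $q_{\rm rej}$ have no outgoing transitions. Every other state has either one outgoing transition, which increments a counter, or two, which respectively decrement and zero-test the same counter. The machine *accepts* (*rejects*) if its run from $q_0$ with both counters zero reaches $q_{\rm acc}$ ($q_{\rm rej}$). Turing machines on empty input can be effectively translated into machines, preserving acceptance and rejection [13].

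## 3 Tilings

A set $C\subseteq\mathbb Q_{\ge0}^n$ is *conic* if it is closed under multiplication by positive rationals. We show that for conic sets the criteria of Theorem 2.1 depend only on directions.

**Definition 3.1.** A *tile* is a set $\langle P\rangle$ with $P$ stratified. A *cover* of $C$ is a finite family of tiles with union $C$. A *tiling* is a cover by pairwise disjoint tiles.

Observe that a product of tiles is a tile.

**Proposition 3.2.** *Let $C$ be conic. Then $\mathrm{Lang}(C)$ is context-free iff $C$ has a cover, and unambiguous iff $C$ has a tiling. A grammar can be computed from a cover.*

*Proof.* "$\Leftarrow$": By (C3) and scaling, we may assume that every tile $\langle P\rangle$ has linearly independent generators in $\mathbb N^n$. Then $\langle P\rangle\cap\mathbb N^n$ is the disjoint union of the sets $b+P^*$, where $b$ ranges over the finitely many integer points $\sum_p\lambda_pp$ with all $\lambda_p\in(0,1]$. Apply Theorem 2.1.

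"$\Rightarrow$": Write $C\cap\mathbb N^n=\bigcup_iL_i$ as in Theorem 2.1. We may assume independent periods in the context-free case too. Indeed, a dependency can be written as $\sum_{p\in P'}\alpha_pp=\sum_{p\in P\setminus P'}\alpha_pp$, with natural coefficients that are positive on $P'\neq\emptyset$. By repeated exchange, every element of $P^*$ has a representation using some $p\in P'$ fewer than $\alpha_p$ times. So $b+P^*$ is a finite union of linear sets whose period sets are proper subsets of $P$, and we can iterate.

For $L=b+P^*$ with $P$ independent, define
$$\mathrm{dir}(L):=\{v\mid m!\,v\in L\text{ for infinitely many }m\}.$$
If $v\in\mathrm{dir}(L)$, then $v$ and $b$ lie in the span of $P$. Write $v=\sum\lambda_pp$ and $b=\sum\beta_pp$. For large $m$, we have $m!\,v\in L$ iff every $\beta_p$ is an integer and every $p$ satisfies either $\lambda_p>0$, or $\lambda_p=0$ and $\beta_p\le0$.

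This condition does not depend on $m$, so "infinitely many" can be replaced by "almost all". It also shows that $\mathrm{dir}(L)$ is a disjoint union of tiles $\langle P'\rangle$ with $P'\subseteq P$. Since $C$ is conic, $C=\bigcup_i\mathrm{dir}(L_i)$. If the $L_i$ are disjoint, so are the $\mathrm{dir}(L_i)$. ∎

**Example 3.3.** Let $C$ consist of the positive $x\in\mathbb Q^3$ with $x_1=x_2$ or $x_2=x_3$. By (C4), a tile inside $C$ lies in one of the two planes, and so it equals $\langle(1,1,0),(0,0,1)\rangle$ or $\langle(1,0,0),(0,1,1)\rangle$. Both are needed, and they intersect. This recovers the classical fact that $\mathrm{Lang}(C)$ is inherently ambiguous.

## 4 Flips

We now define the quadrilaterals mentioned in the introduction. Their name is borrowed from the theory of triangulations [1].

### 4.1 Flips and their diagonals

For a positive vector $v$ and a set $B$ of coordinates, let $v|_B$ agree with $v$ on $B$ and be zero elsewhere. For a family $\pi$ of such sets, let $[v;\pi]:=\langle v|_B : B\in\pi\rangle$. We write $ij$ for $\{i,j\}$ and $i$ for $\{i\}$.

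**Definition 4.1.** Let $\pi,\pi'$ be partitions of the coordinates into singletons and pairs, such that no two parts of $\pi\cup\pi'$ cross. Assume that one arises from the other by replacing

- $ij,kl$ by $il,jk$, where $i<j<k<l$, or
- $ij,k$ by $i,jk$, where $i<j<k$.

Then the tile $\Sigma=[v;\pi\cup\pi']$ is a *flip* with *diagonals* $[v;\pi]$ and $[v;\pi']$. The three or four coordinates of the replacement form the *active component*. The parts common to $\pi$ and $\pi'$ are the *passive components*.

Up to the order of coordinates, $\Sigma=\Lambda\times R$, where $R$ is a product of open rays, one for each passive component. The factor $\Lambda$ has generators $a,a'$ from $\pi$ and $b,b'$ from $\pi'$. Their only linear relation, up to scaling, is $a+a'=b+b'$. Hence $\Lambda$ is the cone over an open convex quadrilateral with diagonals $\langle a,a'\rangle$ and $\langle b,b'\rangle$. This gives:

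**Lemma 4.2.** *Let $\Sigma$ be a flip with diagonals $\Delta,\Delta'$. Then $\Sigma\cap\mathrm{span}(\Delta)=\Delta$ and $\Delta'\not\subseteq\mathrm{span}(\Delta)$. The set $\Sigma\setminus\Delta$ is the disjoint union of two tiles, called halves, each generated by the generators of $\Delta$ and one more generator of $\Sigma$.*

Call a subset of $\Sigma$ *inscribed* if it has the form $\langle P\rangle\times R$, where $P$ lies in the relative boundary of $\Lambda$. The next lemma says that a flip can give up at most one diagonal.

**Lemma 4.3.** *If finitely many pairwise disjoint inscribed subsets of $\Sigma$ cover $\Sigma\setminus(\Delta\cup\Delta')$, then they cover $\Delta\setminus\Delta'$ or $\Delta'\setminus\Delta$.*

*Proof.* Drop $R$ and take a planar cross-section of $\Lambda$. The inscribed sets become open chords of the quadrilateral, or open convex polygons with all vertices on its boundary. The closures of the polygons cover the quadrilateral.

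Let $x\in\Delta\setminus\Delta'$ be uncovered. Then $x$ lies on an open side $s$ of some polygon $\Pi$, and $s$ is a chord. We claim $s=\Delta$. Otherwise $s$ contains a point outside $\Delta\cup\Delta'$, which belongs to a member of the family other than $\Pi$. An open polygon containing that point would meet $\Pi$, and so would any chord through it other than $s$. Hence $s$ itself is a member and covers $x$, a contradiction.

If a point of $\Delta'\setminus\Delta$ is uncovered too, then likewise $\Delta'$ is a side of a polygon $\Pi'$. Sides of a convex polygon do not cross, so $\Pi\ne\Pi'$. But $\Pi$ and $\Pi'$ overlap near the crossing point of the diagonals, a contradiction. ∎

### 4.2 Address blocks

An *address block* has four coordinates. For an integer $m\ge1$, let $H_m$ be the flip at $v=(1,1,m,m)$ between $\{12,34\}$ and $\{14,23\}$. Let $O$ and $A_m$ be its diagonals. These three sets consist of the positive solutions of the following equations:
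$$H_m:\ m(x_1-x_2)=x_4-x_3,\qquad O:\ x_1=x_2,\ x_3=x_4,\qquad A_m:\ x_4=mx_1,\ x_3=mx_2 .$$
So the flips $H_m$ are like the pages of a book with spine $O$:
$$H_m\cap H_{m'}=O\quad\text{and}\quad A_m\cap A_{m'}=\emptyset\qquad\text{for }m\ne m'. \tag{1}$$

### 4.3 Counter blocks

A *counter block* has nine coordinates, numbered $0,\dots,8$. Consider the partitions
$$\begin{aligned}\pi_0&=\{08,12,34,57,6\},&\pi_1&=\{08,12,37,45,6\},\\ \pi_2&=\{08,12,37,4,56\},&\pi_3&=\{08,14,23,57,6\}.\end{aligned}$$
For $r,g>0$, let $u(r,g)$ have value $r$ in coordinate $1$, value $g$ in coordinate $4$, and value $1$ elsewhere. The tile $K(r):=[u(r,1);\pi_0]$ stores the number $r$ as a slope. The following six flips $F^g_j(r)$ divide it by $g$.

| $j$ | vector | first partition | second partition | active component |
|---|---|---|---|---|
| 1 | $u(r,1)$ | $\pi_0$ | $\pi_1$ | $3,4,5,7$ |
| 2 | $u(r,1)$ | $\pi_1$ | $\pi_2$ | $4,5,6$ |
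| 3 | $u(r,g)$ | $\pi_2$ | $\pi_1$ | $4,5,6$ |
| 4 | $u(r,g)$ | $\pi_1$ | $\pi_0$ | $3,4,5,7$ |
| 5 | $u(r,g)$ | $\pi_0$ | $\pi_3$ | $1,2,3,4$ |
| 6 | $u(r/g,1)$ | $\pi_3$ | $\pi_0$ | $1,2,3,4$ |

For $j\le5$, the second diagonal of $F_j^g(r)$ equals the first diagonal of $F_{j+1}^g(r)$, and we call it $K_j^g(r)$. For $j=2$ this holds because $4$ is a singleton of $\pi_2$. For $j=5$ it holds because $(r,g)$ and $(r/g,1)$ are proportional. The chain begins with $K(r)$ and ends with $K(r/g)$.

Let $z$ be the unit vector of coordinate $1$, and let $D_r$ multiply that coordinate by $r$. Then $F_j^g(r)=D_rF_j^g(1)$, and likewise for diagonals and halves. The next lemma, proved in the appendix, lets us treat a whole interval of values at once.

**Lemma 4.4.** *Fix $g$ and $j$.*

1. *We have $z\notin\mathrm{span}(F_j^g(r))$, and the flips $F^g_j(r)$ for $r>0$ are pairwise disjoint.*
2. *If $T$ is a diagonal or a half of $F_j^g(1)$ and $0<\alpha<\beta\le\infty$, then $\bigcup_{\alpha<r<\beta}D_rT$ is a tile.*

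## 5 Proof of Theorem 1.1

Fix a machine $M$. Section 5.1 defines a conic set $C_M$ on three address blocks followed by two counter blocks, so in dimension $3\cdot4+2\cdot9=30$. Section 5.2 shows that $C_M$ always has a cover, and has a tiling if $M$ accepts. Section 5.3 shows that it has no tiling if $M$ rejects, and concludes.

### 5.1 The set of a machine

We first draw the control graph with axis-parallel lines in $\mathbb Z^3$. We write a line as a triple with $*$ in its free position. Choose distinct positive integers: one for each state $q$, also written $q$, and two for each transition $t$, written $t$ and $\bar t$.

The *state line* of $q$ is $(*,q,q)$. A transition $t$ from $q$ to $q'$ gives the sequence of lines $p_0,\dots,p_6$:
$$(*,q,q),\quad(t,*,q),\quad(t,t,*),\quad(*,t,t),\quad(\bar t,*,t),\quad(\bar t,q',*),\quad(*,q',q').$$
We call $p_1,\dots,p_5$ the *inner lines* of $t$. The point $p_{j-1}\cap p_j$ is the $j$-th *edge* of $t$. It leads from $p_{j-1}$ to $p_j$, its two *ends*.

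For an edge $e=(m_1,m_2,m_3)$, let $A_e:=A_{m_1}\times A_{m_2}\times A_{m_3}$. For a line $p$, define $O_p$ in the same way, with the factor $O$ at the starred position. If $p$ is an end of $e$, obtain $H_{p,e}$ from $A_e$ by replacing the factor $A_m$ at the starred position of $p$ by $H_m$. Then $H_{p,e}$ is a flip with diagonals $O_p$ and $A_e$. The appendix derives the following from (1).

**Lemma 5.1.** *Two lines are joined by at most one edge. Further:*

1. *The sets $A_e$ are pairwise disjoint. If $e$ has ends $p,p'$, then $H_{p,e}\cap H_{p',e}=A_e$.*
2. *A point of $H_{p,e}\setminus(O_p\cup A_e)$ lies in no $O_{p'}$, in no $A_{e'}$, and in no $H_{p',e'}$ with $(p',e')\ne(p,e)$.*
3. *If $A_e$ meets $O_p$ or some $H_{p,e'}$, then $p$ is an end of $e$.*
4. *If $p\neq p'$ and $O_p\cap O_{p'}\neq\emptyset$, then an edge $e$ joins $p$ and $p'$, and $O_p\cap O_{p'}\subseteq A_e$.*

Next we add the counters. As is common in simulations by piecewise linear maps, we use powers of two: the value $c$ is represented by $2^{c+1}$. A transition $t$ acting on counter $i$ has a divisor $g$ and an interval $I$:

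| transition | $g$ | $I$ |
|---|---|---|
| increment | $1/2$ | $(1,\infty)$ |
| decrement | $2$ | $(2,\infty)$ |
| zero test | $1$ | $(1,2]$ |

Let $\mathrm{Dom}(t):=\{r\in(1,\infty)^2\mid r_i\in I\}$.

For $r\in\mathbb Q_{>0}^2$ and a state line $p$, let $K_p(r):=K(r_1)\times K(r_2)$. For the inner line $p=p_j$ of $t$, define $K_p(r)$ by replacing the $i$-th factor by $K_j^g(r_i)$. For the $j$-th edge $e$ of $t$, define $F_e(r)$ by replacing it by $F_j^g(r_i)$. Let $\varphi_e$ be the identity if $j<6$, and let it divide $r_i$ by $g$ if $j=6$.

If $e$ leads from $p$ to $p'$, then $F_e(r)$ is a flip with diagonals $K_p(r)$ and $K_{p'}(\varphi_e(r))$. By Lemma 4.4, the sets $F_e(r)$ for fixed $e$ are pairwise disjoint, and so are the sets $K_p(r)$ for fixed $p$.

A *configuration* is a pair $(p,r)$, where $r\in(1,\infty)^2$ if $p$ is a state line, and $r\in\mathrm{Dom}(t)$ if $p$ is an inner line of $t$. A *step* is a pair $(e,r)$, where $e$ is an edge of $t$, say from $p$ to $p'$, and $r\in\mathrm{Dom}(t)$. It leads from $(p,r)$ to $(p',\varphi_e(r))$.

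Configurations on the lines of $q_{\rm acc}$ and $q_{\rm rej}$ are called *accepting* and *rejecting*. They have no outgoing step, and every other configuration has exactly one. The sequence of steps from $\gamma_0:=((*,q_0,q_0),(2,2))$ simulates $M$. We call it *the run*.

The *port* of a configuration $\gamma=(p,r)$ is $Z_\gamma:=O_p\times K_p(r)$. A step $\sigma=(e,r)$ from $\gamma=(p,r)$ to $\gamma'=(p',r')$ has three flips:
$$\Sigma_1=H_{p,e}\times K_p(r),\qquad\Sigma_2=A_e\times F_e(r),\qquad\Sigma_3=H_{p',e}\times K_{p'}(r').$$
We write $\Sigma_k(e,r)$ when the step matters. The diagonals of $\Sigma_k$ are $\Delta_{k-1}$ and $\Delta_k$, where
$$\Delta_0=Z_\gamma,\qquad\Delta_1=A_e\times K_p(r),\qquad\Delta_2=A_e\times K_{p'}(r'),\qquad\Delta_3=Z_{\gamma'}.$$
Let $G_\sigma:=\Sigma_1\cup\Sigma_2\cup\Sigma_3$. The *core* of $\sigma$ is $G_\sigma\setminus(Z_\gamma\cup Z_{\gamma'})$. Let $U$ be the union of all ports and all sets $G_\sigma$, and define
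$$C_M:=U\setminus\Big(Z_{\gamma_0}\cup\bigcup_{\gamma\text{ rejecting}}Z_\gamma\Big).$$

**Lemma 5.2.**

1. *$G_\sigma\setminus Z_{\gamma'}$ is the disjoint union of the three sets $\Sigma_k\setminus\Delta_k$, and $G_\sigma\setminus Z_{\gamma}$ is the disjoint union of the three sets $\Sigma_k\setminus\Delta_{k-1}$. In particular, each is tiled by six halves, and $\Sigma_k\setminus(\Delta_{k-1}\cup\Delta_k)$ lies in the core.*
2. *The ports of distinct configurations meet only if a step joins the configurations. No point lies in three ports.*
3. *The cores are pairwise disjoint and meet no port.*

*Proof.* 1): We have $\Sigma_1\cap\Sigma_2=\Delta_1$ and $\Sigma_2\cap\Sigma_3=\Delta_2$. Lemma 5.1(1) gives $\Sigma_1\cap\Sigma_3=\Delta_1\cap\Delta_2$. So $G_\sigma$ is the disjoint union of $\Sigma_1\setminus\Delta_1$, $\Sigma_2\setminus\Delta_2$ and $\Sigma_3$. Now remove $\Delta_3\subseteq\Sigma_3$. The second decomposition is symmetric.

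2): Let $(y,w)$ lie in the ports of distinct configurations $(p,r)$ and $(p',r')$, where $y$ is the address part. Then $p\ne p'$. By Lemma 5.1(4), $y\in A_e$ for an edge $e$ of some transition $t$, say from $p$ to $p'$. Since $w\in F_e(r)\cap F_e(\varphi_e^{-1}(r'))$, we get $r'=\varphi_e(r)$.

One of $p,p'$ is an inner line of $t$, and if $p'$ is, then $r'=r$. So $r\in\mathrm{Dom}(t)$, and $(e,r)$ is a step. By Lemma 5.1(3), a third port containing the point would belong to the line $p$ or $p'$. But distinct ports on one line are disjoint.

3): Let $(y,w)$ be in the core of $(e,r)$. Then $w\in F_e(r)$, and either $y\in A_e$ or $y\in H_{p,e}\setminus(O_p\cup A_e)$ for an end $p$ of $e$. By Lemma 5.1(1,2), $y$ determines $e$, and then $w$ determines $r$. So the cores are disjoint.

If the point lies in a port, then $y\in A_e$ by Lemma 5.1(2), and the port belongs to an end of $e$ by Lemma 5.1(3). Its counter factor is a diagonal of some $F_e(r'')$, and $w\in F_e(r)$ forces $r''=r$. So the port is $Z_\gamma$ or $Z_{\gamma'}$, a contradiction. ∎

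### 5.2 Existence of covers and tilings

An *assignment* is an injective map $f$ sending every step to its source or its target. It gives every configuration $\gamma$ a *piece*. If $\gamma=f(\sigma)$ and $\gamma'$ is the other configuration of $\sigma$, the piece is $G_\sigma\setminus Z_{\gamma'}$. If $\gamma$ is not in the image of $f$, the piece is $Z_\gamma$.

**Lemma 5.3.** *The pieces of an assignment partition $U$.*

*Proof.* A piece of the first kind is the union of the core of $\sigma$ and $Z_\gamma\setminus Z_{\gamma'}$. We use Lemma 5.2(2,3). A point of $U$ in no port lies in exactly one core, and so in exactly one piece. A point whose only port is $Z_\gamma$ lies in the piece of $\gamma$ and in no other.

Finally, let $x\in Z_\gamma\cap Z_{\gamma'}$. A unique step $\sigma$ joins $\gamma$ and $\gamma'$, say with $f(\sigma)=\gamma$. Only the pieces of $\gamma$ and $\gamma'$ can contain $x$, and the first does not. The second contains all of $Z_{\gamma'}$ except possibly points of a third port, so it contains $x$. ∎

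**Proposition 5.4.** *A cover of $C_M$ can be computed from $M$. If $M$ accepts, then $C_M$ has a tiling.*

*Proof.* Let $f_0$ send every step to its source. It is an assignment because steps are deterministic. The accepting and rejecting ports are among its pieces.

*Claim.* Omit from the pieces of $f_0$ the rejecting ports and finitely many given pieces. The union of the remaining pieces has a computable tiling.

*Proof of Claim.* Fix an edge $e$. By Lemma 5.2(1), the pieces given by the steps $(e,r)$ arise from six fixed halves by applying $D_{r_1}$ and $D_{r_2}$ in the two counter blocks. The remaining values of $r$ form a product of two intervals minus a finite set. This is a finite disjoint union of boxes whose sides are points or open intervals.

Each half is a product over the five blocks. By Lemma 4.4(2), applied in each counter block, the union of its images over a box is a tile. The accepting ports are grouped in the same way. All these tiles are disjoint by Lemma 5.3. This proves the claim.

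*The cover.* Let $\sigma_1,\sigma_2$ be the first two steps of the run, visiting $\gamma_0,\gamma_1,\gamma_2$. By the proof of Lemma 5.3, $Z_{\gamma_0}$ lies in the union of the pieces of $\gamma_0$ and $\gamma_1$. Omit these two pieces, apply the claim, and add the twelve halves of $G_{\sigma_1}\setminus Z_{\gamma_0}$ and $G_{\sigma_2}\setminus Z_{\gamma_1}$.

The added set consists of the two cores, $Z_{\gamma_1}\setminus Z_{\gamma_0}$ and $Z_{\gamma_2}\setminus Z_{\gamma_1}$. It contains every point of the two omitted pieces outside $Z_{\gamma_0}$. By Lemma 5.2(2,3), it meets neither $Z_{\gamma_0}$ nor a rejecting port. So we have a cover of $C_M$.

*The tiling.* Suppose the run $\gamma_0,\dots,\gamma_N$ ends in an accepting configuration. Let $f$ send the steps of the run to their targets and all other steps to their sources. The $\gamma_i$ are distinct, and none is the source of a step outside the run. So $f$ is an assignment.

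Its image contains neither $\gamma_0$ nor a rejecting configuration. Hence the ports removed in the definition of $C_M$ are pieces of $f$, and the other pieces partition $C_M$. The pieces of $\gamma_1,\dots,\gamma_N$ consist of six halves each. The rest are pieces of $f_0$, and the claim tiles their union. ∎

### 5.3 Non-existence of tilings

We now have to control arbitrary tiles inside $C_M$. Let $z_1,z_2$ be the unit vectors of coordinate $1$ in the two counter blocks. For an edge $e$ and $k\in\{1,2,3\}$, the formula for $\Sigma_k(e,r)$ also makes sense at $r=(1,1)$. Let the *sheet* $X_{e,k}$ be the closed cone generated by $z_1$, $z_2$ and the generators of that flip. It contains $\Sigma_k(e,r)$ for every step $(e,r)$.

Call a point of a flip *ordinary* if it lies on neither diagonal.

**Lemma 5.5.** *Let $(e,r)$ be a step and $x$ an ordinary point of $\Sigma_k(e,r)$. Then $x\notin X_{e',k'}$ for $(e',k')\ne(e,k)$. Every tile $T\subseteq C_M$ containing $x$ lies in $X_{e,k}$.*

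*Proof.* For a line $p$, let $W_p\subseteq\mathbb Q^{18}$ be spanned by $K_p(r)$, $z_1$ and $z_2$. This space does not depend on $r$. The three sheets of an edge $e'$ from $p$ to $p'$ lie respectively in
$$\mathrm{span}(H_{p,e'})\times W_p,\qquad\mathrm{span}(A_{e'})\times\mathbb Q^{18},\qquad\mathrm{span}(H_{p',e'})\times W_{p'}.$$
All ports on a line $p$ lie in $\mathrm{span}(O_p)\times W_p$. We show that $x=(y,w)$ lies in none of these finitely many spaces, except the one listed for $(e,k)$.

Since $y$ is positive, it lies in the span of an address set only if it lies in the set itself. So for $k\ne2$ the assertion is Lemma 5.1(2).

For $k=2$ we have $y\in A_e$. By Lemma 5.1(1,3), it suffices to show $w\notin W_p$ for both ends $p$ of $e$. Let $\Delta$ be the diagonal of $F_e(r)$ belonging to $p$, and suppose $w=w'+\lambda_1z_1+\lambda_2z_2$ with $w'\in\mathrm{span}(\Delta)$. Lemma 4.4(1) gives $\lambda_1=\lambda_2=0$, and Lemma 4.2 gives $w\in\Delta$. Then $x$ is not ordinary, a contradiction.

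By (C4), the points of $T$ outside all the excluded spaces are dense in $T$. They belong to $C_M$, hence to $X_{e,k}$. Since $X_{e,k}$ is closed, it contains $T$. ∎

The next lemma is where stratification is used.

**Lemma 5.6.** *Let $(e,r)$ be a step. If a tile $T\subseteq X_{e,k}$ meets $\Sigma=\Sigma_k(e,r)$, then $T\cap\Sigma$ is inscribed in $\Sigma$.*

*Proof.* Write $T=\langle P\rangle$ with $P$ stratified. Every element of $P$ is a non-negative combination of generators of the sheet, so its support is a union of their supports. Since $T$ contains a positive vector, every coordinate occurs in a support of $P$. Hence in each counter block, $P$ has a vector with support $08$, and one with support $57$ or $37$.

We first show that every support of $P$ lies within one component of $\Sigma$. This holds for the generators of the sheet. So an offending support would consist of two coordinates in different components, each being the whole support of a generator of the sheet. Only the coordinates $1$, $4$ and $6$ of the counter blocks can occur in this way. There are four cases.

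- The two coordinates lie in different blocks. Then the pair crosses $08$.
- The pair is $16$. It crosses both $57$ and $37$.
- The pair is $14$. Since $4$ is a singleton, the block uses only $\pi_2$ and possibly $\pi_1$. So $P$ has the support $37$, which crosses $14$.
- The pair is $46$. Both are singletons only in rows 2 and 3 of the table, where they lie in the same component.

All cases are impossible, so $T$ is a product over the components. On a passive component, the factor of $T$ meets the ray of $\Sigma$ and therefore contains it. Thus $T\cap\Sigma=(\langle P'\rangle\cap\Lambda)\times R$, where $P'$ consists of the generators in the active component.

All points of $\Lambda$ are positive. By (C1), it remains to show that $\mathrm{cone}(P')\cap\overline\Lambda$ is generated by vectors having a zero in the active component.

Suppose the active component does not contain coordinate $1$ of a counter block. Then the factor of the sheet on it is $\overline\Lambda$, and so $P'\subseteq\overline\Lambda$. The supports of $P'$ have size at most two and the component has size at least three, so we are done.

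Otherwise the component is $\{1,2,3,4\}$ in a counter block. Then $\overline\Lambda$ is the non-negative part of the kernel of
$$h(x)=x_1/v_1-x_2/v_2+x_3/v_3-x_4/v_4,$$
where $v$ is the vector of the flip. An element of $P'$ that vanishes in coordinate $1$ is a combination of $v|_{23}$ and $v|_{34}$, and so lies in $\ker h$. Hence any two elements of $P'$ outside $\ker h$ share coordinate $1$, and their combinations have support of size at most three. Apply (C2). ∎

**Proposition 5.7.** *If $M$ rejects, then $C_M$ has no tiling.*

*Proof.* Assume there is a tiling. List the flips along the run as $\Sigma^1,\dots,\Sigma^N$, where $\Sigma^i$ has diagonals $\Delta^{i-1}$ and $\Delta^i$. The ports $\Delta^0$ and $\Delta^N$ are disjoint from $C_M$. By Lemma 5.2(1,3), all ordinary points of these flips belong to $C_M$.

Let $\mathcal T_i$ be the set of tiles containing an ordinary point of $\Sigma^i$. Consecutive flips have different indices $(e,k)$, so Lemma 5.5 gives $\mathcal T_i\cap\mathcal T_{i+1}=\emptyset$. By Lemmas 5.5, 5.6 and 4.3,
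$$\mathcal T_i\ \text{ covers }\ \Delta^{i-1}\setminus\Delta^i\ \text{ or }\ \Delta^i\setminus\Delta^{i-1}.$$

We show by induction that the second alternative always holds. For $i=1$ the first fails because $\Delta^0\cap C_M=\emptyset$. Assume the second holds for some $i<N$. By Lemma 4.2 and (C4), there is a point $x\in\Delta^i\setminus(\Delta^{i-1}\cup\Delta^{i+1})$. The unique tile containing $x$ belongs to $\mathcal T_i$, hence not to $\mathcal T_{i+1}$. So the first alternative fails for $i+1$.

For $i=N$ we obtain a tile meeting $\Delta^N$, a contradiction. ∎

*Proof of Theorem 1.1.* The exponent set of the given grammar is effectively semilinear [14]. We can enumerate the decompositions of Theorem 2.1(2) and test each in Presburger arithmetic. So unambiguity of the language is semi-decidable.

For hardness, Propositions 3.2, 5.4 and 5.7 give for every machine $M$ a grammar for $\mathrm{Lang}(C_M)\subseteq a_1^*\cdots a_{30}^*$. The language is unambiguous if $M$ accepts, and inherently ambiguous if $M$ rejects. We finish with the usual argument for effectively inseparable sets.

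Given a Turing machine $\mathcal N$, the recursion theorem lets us compute a machine $M$ that runs two procedures in parallel. The first is $\mathcal N$ on empty input. The second is the semi-decision procedure above, applied to $\mathrm{Lang}(C_M)$. The machine accepts if the first procedure halts first, and rejects if the second does.

Then $M$ cannot reject, since its language would be both unambiguous and inherently ambiguous. So if $\mathcal N$ halts, $M$ accepts and the language is unambiguous. If $\mathcal N$ does not halt, then neither does the second procedure, and the language is inherently ambiguous. ∎

## 6 Proof of Theorem 1.2

The tiles of a cover may overlap, so they do not constrain one another. Instead, we force the slopes of a single tile to solve a system of equations.

*Proof of Theorem 1.2.* Introduce an unknown for every subexpression, and make copies by multiplying with fresh unknowns equal to $1$. This turns the polynomial equation into an equisatisfiable system over $\mathbb Q$ in unknowns $s_1,\dots,s_k$. Its equations have the forms $s_i=1$, $s_i+s_j=s_l$ and $s_is_j=s_l$, with $i,j,l$ distinct.

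Let $\Omega:=\mathbb Q_{>0}^{5k}$, with one block $(g_i,a_i,b_i,c_i,g_i')$ per unknown. Put $\xi_i:=a_i-b_i$ and $\eta_i:=c_i-b_i$. Let $\rho$ be the open ray through $(1,\dots,1)$, and let $Y_0:=\Omega\setminus\rho$. Let $Y_1,\dots,Y_m\subseteq\Omega$ be defined by the following conditions, one set per condition:

- $g_i=g_i'$ for all $i$ (this is $Y_1$);
- for each $i$: if $\xi_i=0$ then $\eta_i=0$;
- for each equation $s_i=1$: $\eta_i=\xi_i$;
- for each equation $s_i+s_j=s_l$: if $\xi_i=\xi_j=\xi_l$ then $\eta_i+\eta_j=\eta_l$;
- for each equation $s_is_j=s_l$: if $\xi_i=\xi_l$ and $\xi_j=\eta_i$ then $\eta_j=\eta_l$.

Every $\mathrm{Lang}(Y_j)$ is context-free. Indeed, $Y_1$ is a tile. Each other $Y_j$ is a finite union of sets defined by one linear equation or its negation, which a one-counter automaton can check.

We append one more block. Let $S$ be the set of positive vectors $(g,a,b,c,g')$ with $g=g'$. Partition it into the sets $S_j$ given by $j<a/b\le j+1$ for $0\le j<m$, and the set $S_m$ given by $a/b>m$. Each is a union of at most two tiles. Let $\kappa\subseteq S$ be the tile given by $b=c$. It meets every $S_j$. Define the conic set
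$$C:=\bigcup_{j=0}^m(Y_j\times S_j)\ \cup\ \big(\rho\times(\kappa\cap S_0)\big).$$
The set $X:=C\cap\mathbb N^{5k+5}$ is Presburger definable, hence effectively semilinear.

"$\Leftarrow$": Let $s$ be a rational solution. Define $T\subseteq\Omega$ by $g_i=g_i'$ and $\eta_i=s_i\xi_i$ for all $i$. Its language is context-free, since each block nests one linear equation inside a matched pair. We have $\rho\subseteq T\subseteq Y_j$ for all $j\geq1$. Hence
$$C=\bigcup_{j=0}^m(Y_j\times S_j)\cup(T\times\kappa),$$
and $\mathrm{Lang}(C)$ is a finite union of concatenations of context-free languages.

"$\Rightarrow$": By Proposition 3.2, some tile inside $C$ contains the point $(1,\dots,1;\,1,1,2,2,1)$. Its generators satisfy $g=g'$, so one of them has support $\{g,g'\}$. No support can cross this pair, so the tile is a product $T\times T'$ with $\rho\subseteq T\subseteq\Omega$ and $T'\subseteq S$.

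Since $\rho\times T'\subseteq C$, we have $T'\cap S_0\subseteq\kappa$. So $b=c$ holds on a neighbourhood of $(1,1,2,2,1)$ in $T'$, and therefore on all of $T'$. The generators of $T'$ then have supports $\{g,g'\}$, $\{a\}$ and $\{b,c\}$, and all three occur. Thus $T'=\kappa$. As $\kappa$ meets every $S_j$, we get $T\subseteq Y_j$ for all $j\ge1$.

From $T\subseteq Y_1$, the same crossing argument shows that $T$ is a product over the $k$ blocks. The image of its $i$-th factor under $(\xi_i,\eta_i)$ is a relatively open cone containing $0$, hence a subspace of $\mathbb Q^2$. It is non-zero, because a generator with $a_i>0$ cannot satisfy $a_i=b_i=c_i$. By the second condition, it is a line $\eta_i=s_i\xi_i$ with $s_i\in\mathbb Q$.

Since $T$ is a product, $(\xi_1,\dots,\xi_k)$ takes every value in $\mathbb Q^k$ on $T$. Taking all $\xi_i=1$ shows that $s$ satisfies the equations of the first two forms. Taking $\xi_i=\xi_l=1$ and $\xi_j=s_i$ shows that it satisfies those of the third. ∎

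## 7 Conclusion

Passing from linear sets to their directions turns the two classical criteria for bounded languages into a tiling problem and a covering problem. The first is undecidable, and the second is at least as hard as Hilbert's tenth problem over $\mathbb Q$. The first result also has a consequence for the size of grammars.

**Corollary 7.1.** *There is no computable function $f$ such that every grammar of size $s$ generating an unambiguous language in $a_1^*\cdots a_{30}^*$ has an equivalent unambiguous grammar of size at most $f(s)$.*

*Proof.* Otherwise we could try all grammars up to that size. Inclusion in $a_1^*\cdots a_{30}^*$ is decidable, and for bounded grammars so are equivalence [4] and ambiguity [6]. This contradicts Theorem 1.1. ∎

We have not tried to minimize the number of letters. We also do not know whether Ginsburg's problem reduces back to Hilbert's tenth problem over $\mathbb Q$.

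## A Proofs of Section 4

*Proof of Lemma 4.4.* 1): In rows 1 to 4, the flip satisfies $x_1=rx_2$. In rows 5 and 6, it satisfies $x_1/v_1+x_3/v_3=x_2/v_2+x_4/v_4$, where $v$ is its vector. The vector $z$ satisfies neither equation.

If $x\in F_j^g(r)\cap F_j^g(r')$, then $D_r^{-1}x-D_{r'}^{-1}x=(1/r-1/r')x_1z$ lies in the span of $F_j^g(1)$. Since $x_1>0$, we get $r=r'$.

2): Write $T=\langle P\rangle$. All points of $T$ are positive. For $\beta<\infty$, we show that the union equals $D_\alpha T+D_\beta T=\langle D_\alpha P\cup D_\beta P\rangle$. For $x,x'\in T$ we have
$$D_\alpha x+D_\beta x'=D_r(x+x'),\qquad r=\frac{\alpha x_1+\beta x_1'}{x_1+x_1'}\in(\alpha,\beta).$$
Conversely, if $r=\theta\alpha+(1-\theta)\beta$ with $0<\theta<1$, then $D_rx=D_\alpha(\theta x)+D_\beta((1-\theta)x)$.

For $\beta=\infty$, the union equals $\langle D_\alpha P\cup\{z\}\rangle$, because $D_\alpha x+\lambda z=D_{\alpha+\lambda/x_1}x$. In both cases no new support of size two appears, so the generators are stratified. ∎

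## B Proofs of Section 5

*Proof of Lemma 5.1.* The state lines and inner lines are pairwise distinct, and distinct parallel lines are disjoint. Two lines starred in different positions meet iff they agree in the remaining position. Since all chosen integers are distinct, the only pairs that meet are the following, within the sequence of one transition:

- agreement in the first position: $p_1,p_2$ and $p_4,p_5$;
- agreement in the second position: $p_2,p_3$ and $p_5,p_6$;
- agreement in the third position: $p_0,p_1$ and $p_3,p_4$.

So lines meet only in edges. The graph of lines and edges subdivides every transition into six edges, and so has no undirected cycle shorter than six. Hence two lines are joined by at most one edge, distinct edges are distinct points, and an edge lies on no line other than its ends.

1): The first statement follows from (1). For the second, $p$ and $p'$ are starred in different positions, and $A_m\subseteq H_m$.

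2): At the starred position of $p$, the point lies in $H_m\setminus(O\cup A_m)$. By (1), it lies in no $H_{m'}$ with $m'\neq m$, and hence in no $A_{m'}$. So an address set containing the point has the factor $H_m$ there. Its other two factors are of the form $A_{m'}$, and are determined by (1).

3): By (1), the two fixed entries of $p$ agree with those of $e$. So $e$ lies on $p$.

4): By (1), the two lines agree in every position where both are fixed. Being distinct, they are starred in different positions and meet in an edge $e$. Every position is fixed in at least one of them, so $O_p\cap O_{p'}\subseteq A_e$. ∎
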